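# Optimal dynamical decoupling for a finite range of pulse errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust dynamical decoupling (DD) sequences such as KDD and the universally robust (UR) family cancel pulse errors order by order around the perfect pulse. An experiment, however, has to tolerate a finite range of flip-angle and offset errors. We introduce closed-form sequences that have the highest worst-case fidelity attainable with a given number of identical phased pulses, for elliptical error regions of any size. On every noncircular ellipse their infidelity is below that of UR by a factor exponential in the number of pulses, with unchanged timing and power. We prove that an exponential gain exists for every centrally symmetric region that does not contain its bounding circle. For small errors we determine the optimum for regions of arbitrary shape.

---

A qubit that serves as a memory, or waits for its turn in a computation, has to be shielded from its environment. Dynamical decoupling (DD) does this with a train of π pulses [1]. Each pulse also carries an error of its own, and at high repetition rates these errors determine the storage time.

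The usual remedy is to choose the pulse phases so that the errors cancel, as in the XY sequences [2]. Souza, Álvarez and Suter [3] spread the Knill composite pulse [4] over the decoupling cycle and obtained KDD, which tolerates simultaneous flip-angle and offset errors without additional power. Genov *et al.* [5] went further with the UR sequences, whose infidelity after $n$ pulses is of order $n$ in the pulse error. D'Alessandro, Singkanipa and Lidar [6] recently proved this scaling and showed that no choice of phases gives a higher order. Other recent work changes the pulse shapes [7] or applies phase sweeps to $d$-level systems [8].

The order describes only the neighborhood of the perfect pulse. Here we ask for the best fidelity that can be guaranteed over a given region of errors. For flip-angle errors alone, equiripple solutions of such problems are known from the work of Yoder, Low and Chuang [9]. We treat both errors together. We first solve the problem exactly for ellipses, then identify the regions on which UR can be beaten, and finally find the optimum for small regions of any shape.

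We begin with the regime of Refs. [5,6], in which the errors are constant during one sequence. A cell consists of a delay $\tau/2$, a pulse and another delay $\tau/2$. Up to a global phase, its propagator is

$$
U=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad a=x+iy,\qquad |a|^2+|b|^2=1. \tag{1}
$$

A perfect pulse has $a=0$. The pulse shape is arbitrary. For a rectangular pulse of length $t_p$, Rabi frequency $\Omega$ and offset $\Delta$,

$$
a=e^{-i\Delta\tau/2}\Big[\cos\frac{\Omega' t_p}{2}-i\frac{\Delta}{\Omega'}\sin\frac{\Omega' t_p}{2}\Big],\qquad \Omega'=\sqrt{\Omega^2+\Delta^2}.
$$

To first order, $-2x$ is the flip-angle error and $-y$ is the relative offset $\Delta/\Omega$. These errors have different origins, so the set of possible values of $a$ need not be a disk.

Let $D(\theta)=\mathrm{diag}(e^{i\theta},e^{-i\theta})$. A cell with phase $\phi$ has the propagator $D(-\phi/2)UD(\phi/2)$. The propagator of a sequence $\phi_1,\dots,\phi_n$ is therefore conjugate to

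$$
W=D(\theta_n)U\cdots D(\theta_1)U,\qquad \theta_t=(\phi_{t+1}-\phi_t)/2, \tag{2}
$$

with $\phi_{n+1}=\phi_1$. We also allow a fixed rotation of the reference frame about $z$ at the end, so that all $\theta_t$ are free. They matter only modulo $\pi$. We measure the performance by the fidelity of Ref. [3], or by the equivalent distance $E$:

$$
F=\tfrac12|\mathrm{Tr}\,W|=1-\tfrac12E^2,\qquad E=\min_\pm\|W\mp1\|. \tag{3}
$$

Every term of the trace contains $b$ and $\bar b$ equally often. Hence $S(x,y)=\frac12\mathrm{Tr}\,W$ is a real polynomial of degree at most $n$, and the phase of $b$ is irrelevant. For odd $n$ we have $F=0$ at $a=0$, so we take $n=2m$. For a compact set $K$ of errors, the best guaranteed infidelity is

$$
\delta_n(K)=\min_{\theta_1,\dots,\theta_n}\ \max_{a\in K}\,(1-F). \tag{4}
$$

The minimum includes the XY, KDD and UR sequences of that length.

We use the name UR for every progression $\theta_t=\vartheta+\pi\ell t/m$ with $\ell$ coprime to $2m$. Its fidelity is [5,6]

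$$
F_{\rm UR}=\big|1-2[\mathrm{Re}(e^{i\gamma}a^m)]^2\big|, \tag{5}
$$

where $\gamma$ is set by $\vartheta$. Suppose that $K$ is the closure of an open set, and let $r=\max_K|a|$. Then $K$ contains circular arcs about the origin with radii arbitrarily close to $r$. The worst-case infidelity of UR is thus $r^{\,n+o(n)}$, whatever the shape of $K$.

We now introduce a sequence adapted to the ellipse $x^2/X^2+y^2/Y^2\le1$, where $0<Y<X<1$. Define $\kappa$ and $0<u<v$ by

$$
\kappa=\tanh v=\sqrt{\frac{1-X^2}{1-Y^2}},\qquad \tanh u=\frac{\kappa Y}{X}.
$$

Equivalently, $X=\cosh u/\cosh v$ and $Y=\sinh u/\sinh v$. The phases are $\phi_1=0$ and

$$
\begin{aligned}
\phi_{t+1}&=\phi_t-2\arctan\!\Big(\kappa\cot\frac{\pi t}{m}\Big), &&1\le t<m,\\
\phi_{m+t}&=\phi_t+\pi, &&1\le t\le m.
\end{aligned} \tag{6}
$$

This is a time-symmetric block followed by its phase-inverted copy, with no final frame rotation. We call it the equiripple (ER) sequence. The tangent law in Eq. (6) is the one used for a single real parameter in fixed-point quantum search [9]. We find that it remains solvable for every complex $a$:

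$$
F_{\rm ER}=|1-2G^2|,\qquad G=\frac{\mathrm{Im}\,T_m(x\cosh v+iy\sinh v)}{\sinh mv}, \tag{7}
$$

where $T_m$ is the Chebyshev polynomial. Our main result is that ER attains the minimum in Eq. (4), and that

$$
\boxed{\ \delta_n(\text{ellipse})=\min\Big\{1,\ \frac{2\sinh^2 mu}{\sinh^2 mv}\Big\}.\ } \tag{8}
$$

Adding a constant to all $\theta_t$ rotates the $a$ plane, so Eq. (8) holds for any orientation of the ellipse. In particular, if the offset is the larger error, one adds $\pi$ to every second phase.

To derive Eq. (7), we adapt the trace argument of Cedzich *et al.* [10]. Let $q=e^{i\pi\ell/m}$, $z_t=zq^t$ and $Z=z_1\cdots z_m$. For any square matrices $A_\pm$,

$$
\mathrm{Tr}\big[(z_mA_++z_m^{-1}A_-)\cdots(z_1A_++z_1^{-1}A_-)\big]=Z\,\mathrm{Tr}A_+^m+Z^{-1}\mathrm{Tr}A_-^m. \tag{9}
$$

Indeed, the left side is a Laurent polynomial in $z$ with exponents between $-m$ and $m$. Since $z_{m+1}=-z_1$ and the trace is cyclic, it changes sign under $z\to qz$. Only the exponents $\pm m$ are compatible with this.

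Now take $z_t=e^{i(\pi t/m-\pi/2)}$, so that $Z=i$, and put $c=e^{-2v}$. Since $\kappa=(1-c)/(1+c)$, Eq. (6) says that $\theta_t=\arg(z_t+c/z_t)$ modulo $\pi$. These angles have period $m$ modulo $\pi$, so $W=\pm M^2$ with $M=D(\theta_m)U\cdots D(\theta_1)U$. Moreover,

$$
|z_t+c/z_t|\,D(\theta_t)U=z_tA_++z_t^{-1}A_-,
$$

where $A_+=\mathrm{diag}(1,c)\,U$ and $A_-=\mathrm{diag}(c,1)\,U$. These matrices have determinant $e^{-2v}$ and traces $2e^{-v}(x\cosh v\pm iy\sinh v)$. Therefore

$$
\mathrm{Tr}A_\pm^m=2e^{-mv}\,T_m(x\cosh v\pm iy\sinh v).
$$

Equation (9) for $1\times1$ matrices gives $\prod_{t=1}^m|z_t+c/z_t|=1-e^{-2mv}$. For $A_\pm$ it then gives $\mathrm{Tr}M=-2G$, and Eq. (7) follows from $\mathrm{Tr}M^2=(\mathrm{Tr}M)^2-2$. The same calculation with $c=0$ and arbitrary $z$ and $\ell$ gives Eq. (5).

As $a$ runs over the ellipse, the argument of $T_m$ runs over the points $\cosh(u'+i\beta)$ with $0\le u'\le u$. There

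$$
G=\frac{\sinh mu'}{\sinh mv}\,\sin m\beta,
$$

so the worst-case infidelity of ER is the right side of Eq. (8).

To show that no sequence does better, we use a zero-counting argument of Duffin and Schaeffer [11]. If $k(\beta)$ is a real trigonometric polynomial of degree at most $n$ and $|k|\le1$ on the real axis, then

$$
|k(iv)-1|+|k(iv)+1|\le2\cosh nv. \tag{10}
$$

Otherwise $k(iv)=\Lambda\cos(inv+\gamma)$ for some $\Lambda>1$ and some real $\gamma$. The function $\Lambda\cos(n\beta+\gamma)-k(\beta)$ would then change sign $2n$ times per period and vanish in addition at $\beta=iv$. This is more zeros than its degree permits.

Consider now arbitrary angles $\theta_t$, with sum $\Theta$. When $|a|=1$, all factors in Eq. (2) are diagonal, so

$$
S(\cos\alpha,\sin\alpha)=\cos(n\alpha+\Theta). \tag{11}
$$

By analyticity this also holds for complex $\alpha$. Suppose that $1-F\le\delta$ on the ellipse, with $0<\delta<1$. Then $S$ has one sign there, which we make positive by adding $\pi$ to $\theta_1$ if necessary. With $L=2/\delta$, the function

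$$
k(\beta)=1+L\,[S(X\cos\beta,Y\sin\beta)-1]
$$

meets the conditions for Eq. (10).

At $\beta=iv$ the arguments of $S$ are $(\cosh u,\,i\sinh u)$. At this complex point the ellipse meets the unit circle, where Eq. (11) fixes the value $S_0=\cos(inu+\Theta)$. For every $\Theta$ we have $|S_0-1|+|S_0+1|=2\cosh nu$. Also

$$
|k(iv)-1|=L|S_0-1|,\qquad |k(iv)+1|\ge L|S_0+1|-2(L-1).
$$

Equation (10) now gives $L(\cosh nu-1)\le\cosh nv-1$. This is $\delta\ge2\sinh^2 mu/\sinh^2 mv$, which completes the proof of Eq. (8).

We can now compare the two families. The worst-case infidelity of UR decays as $X^n$. That of ER is at most $2R^n$, where

$$
R=e^{u-v}<X,\qquad \frac{2R}{1+R^2}=\frac{X+Y}{1+XY}. \tag{12}
$$

For small errors $R\approx(X+Y)/2$, so the gain approaches a factor of two per pulse for a narrow ellipse. For strongly inhomogeneous fields, $X\to1$ at fixed $Y$, we have $\ln(1/R)\approx[2(1-X)(1-Y)/(1+Y)]^{1/2}$. The number of pulses per decade of accuracy then grows as $(1-X)^{-1/2}$ for ER, against $(1-X)^{-1}$ for UR.

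Table I gives an example. The boundary of the ellipse always contains a point with $|\arg a|\le\pi/n$ at which $e^{i\gamma}a^m$ is real. The UR column lists the resulting lower bound, $2X^n[1+(X^2/Y^2-1)\sin^2(\pi/n)]^{-m}$.

| Pulses $n$ | Any UR sequence, at least | ER, Eq. (8) |
|---|---|---|
| 20 | $1.0\times10^{-3}$ | $2.6\times10^{-5}$ |
| 40 | $4.5\times10^{-5}$ | $4.0\times10^{-10}$ |
| 60 | $9.1\times10^{-7}$ | $5.6\times10^{-15}$ |

*Table I. Worst-case infidelity from the closed formulas for $X=0.8$ and $Y=0.2$. On resonance this region covers flip angles from 74° to 286°. The first row has the length of one KDD cycle.*

We next turn to other shapes. Since $F(-a)=F(a)$, we may assume $K=-K$. Let $r=\max_K|a|$, with $0<r<1$. There are two cases:

$$
\begin{aligned}
&\delta_n(K)=\min\{1,2r^n\} &&\text{if $K$ contains the circle $|a|=r$},\\
&\limsup_{n\to\infty}\delta_n(K)^{1/n}<r &&\text{otherwise}.
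\end{aligned} \tag{13}
$$

In the first case UR is exactly optimal. In the second its rate $r$ can always be improved.

For the first case, form $k(\beta)$ with $X=Y=r$. Its coefficients of $e^{\pm in\beta}$ have modulus $r^n/\delta$. Letting $v\to\infty$ in Eq. (10) bounds this modulus by $1/2$. Thus $\delta\ge2r^n$, which Eq. (5) attains.

For the second case, we modulate the UR progression by a finite Fourier sum:

$$
\theta_t=\theta(\vartheta+\pi t/m),\qquad \theta(\vartheta)=\vartheta+\eta\sum_{j\ge1}(\psi_je^{2ij\vartheta}+\bar\psi_je^{-2ij\vartheta}).
$$

Again $W=\pm M^2$, and $M^2+1=(\mathrm{Tr}M)M$ gives $E\le|\mathrm{Tr}M|$. The function $\mathrm{Tr}M$ is entire in $\vartheta$, is real on the real axis, and changes sign under $\vartheta\to\vartheta+\pi/m$. Its harmonics are therefore odd multiples of $m$. Shifting the Fourier integrals to the line $\mathrm{Im}\,\vartheta=-h$ gives

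$$
E\le\frac{4e^{-mh}}{1-e^{-2mh}}\ \max_{\mathrm{Im}\,\vartheta=-h}\|M\|.
$$

Let $\lambda(\vartheta)$ be an eigenvalue of $D(\theta(\vartheta))U$ of largest modulus, and group the factors of $M$ into runs of fixed length $N$. As $m\to\infty$, each run approaches the $N$th power of one factor uniformly. Along $N=2,4,8,\dots$, the quantity $N^{-1}\ln\|(DU)^N\|$ decreases to $\ln|\lambda|$, uniformly by Dini's theorem. Hence, uniformly on $K$,

$$
E\le e^{m[\Gamma_\eta(a)+o(1)]},\qquad \Gamma_\eta(a)=\frac1\pi\int_0^\pi\ln|\lambda(\vartheta-ih)|\,d\vartheta-h. \tag{14}
$$

With $\alpha=\arg a$, the eigenvalue satisfies $\lambda+\lambda^{-1}=2|a|\cos(\theta+\alpha)$. Fix a large $h$ and first set $\eta=0$. For $|a|\le r/2$ we have $|\lambda|\le r\cosh h+1$, so $\Gamma_0\le\ln(3r/4)$. For $|a|\ge r/2$, the ratio $\lambda/(ae^{i\theta})$ is an analytic function of $\xi=e^{-2i(\theta+\alpha)}$ for $|\xi|\le2e^{-2h}$. It has no zeros there and equals 1 at $\xi=0$, so $\Gamma_0=\ln|a|$.

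In the latter range $\Gamma_\eta$ is smooth for small $\eta$. Differentiating the eigenvalue equation gives

$$
\frac{\partial\ln\lambda}{\partial\theta}=\frac{i(1-\xi)}{\sqrt{1-2\mu\xi+\xi^2}}=i+i\sum_{j\ge1}[P_j(\mu)-P_{j-1}(\mu)]\,\xi^j,
$$

where $\mu=2/|a|^2-1>1$ and the $P_j$ are Legendre polynomials. Consequently,

$$
\partial_\eta\Gamma_\eta\big|_{\eta=0}=\mathrm{Re}\sum_{j\ge1}i\psi_j\,[P_j(\mu)-P_{j-1}(\mu)]\,e^{-2ij\alpha}. \tag{15}
$$

Every bracket is positive for $\mu>1$. On the circle $|a|=r$, Eq. (15) can therefore be made equal to any real $\pi$-periodic trigonometric polynomial with zero mean. Since $K$ misses an arc of this circle, we can choose one that is negative wherever $K$ meets the circle. Near those points a small $\eta>0$ lowers $\Gamma_\eta$ below $\ln r$. On the rest of $K$, $\Gamma_0$ is below $\ln r$ by a fixed margin. Thus $\max_K\Gamma_\eta<\ln r$ for small $\eta>0$, which proves Eq. (13).

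For small errors, the optimum can be found for every shape. Let $K$ be compact with nonempty interior, and fix $m\ge2$. Define

$$
C_m(K)=\min_p\ \max_{\zeta\in K}|\mathrm{Re}\,p(\zeta)|,\qquad p(\zeta)=e^{i\gamma}\zeta^m+p_1\zeta^{m-2}+p_2\zeta^{m-4}+\cdots,
$$

where $p$ runs over polynomials with real $\gamma$ and complex $p_j$. Then, as $\epsilon\to0$,

$$
\delta_n(\epsilon K)=2\,C_m(K)^2\,\epsilon^n+o(\epsilon^n). \tag{16}
$$

UR corresponds to the choice $p_1=p_2=\dots=0$. We prove Eq. (16) by showing that only UR has maximal order, and then examining all sequences close to UR.

Suppose that $2-\mathrm{Tr}\,W=O(|a|^n)$. This polynomial is then homogeneous, and by Eq. (11) it equals $4|a|^n\sin^2(m\alpha+\Theta/2)$. Write $U=D(\alpha)e^{i\chi\sigma_y}$ and compare the coefficients of $e^{in\chi}$:

$$
\prod_{t=1}^n\cos(\theta_t+\alpha)=-2^{2-n}\sin^2(m\alpha+\Theta/2).
$$

Modulo $\pi$, the $\theta_t$ therefore take $m$ equally spaced values, each twice. Fix $t$ and set $\alpha=\pi/2-\theta_t$. Then $W=1$ for all $\chi$. Call an angle singular if its cosine vanishes. Exactly two of the angles $\theta_j+\alpha$ are singular.

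Any nonempty product of factors $D(\cdot)e^{i\chi\sigma_y}$ that equals 1 for all $\chi$ has at least two singular angles. To see this, permute any chosen $D$ cyclically to the left end and remove it. The remaining product is constant in $\chi$, while its highest Fourier coefficient is a projector times the product of the other cosines.

Since $e^{i\chi\sigma_y}D(\pi/2)e^{i\chi\sigma_y}=D(\pi/2)$, we can shorten $W$ by two pulses, merging the angles at $t-1$, $t$ and $t+1$ into their sum. At most one of the untouched angles is singular, so the sum must be singular. This means $\theta_{t-1}+\theta_{t+1}=2\theta_t$ modulo $\pi$, for every $t$. A progression through $m$ equally spaced values has step $\pi\ell/m$ with $\ell$ coprime to $m$, and $\ell$ can be chosen odd. The sequence is therefore UR.

To describe nearby sequences, let $\vartheta_t=\vartheta+\pi\ell t/m$ and $q=e^{i\pi\ell/m}$. With a small scale $s>0$, put $a=s\zeta$ and

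$$
\gamma_t=\vartheta_t+\sum_{j=1}^{m-1}s^j(\psi_je^{ij\vartheta_t}+\mathrm{c.c.}),\qquad \theta_t=\frac{\gamma_t+\gamma_{t+1}}2, \tag{17}
$$

and add a real term $s^m\omega$ to $\theta_n$. Every perturbation of UR has this form. The factor $(1+q^j)/2$ is nonzero for each Fourier mode except the alternating one, which is supplied by $\omega$. We claim that, uniformly for bounded $\psi_j$, $\omega$ and $\zeta$,

$$
E\ge s^m\big|Q(\zeta)+\overline{Q(-\zeta)}-\omega\big|-O(s^{m+1}), \tag{18}
$$

with equality up to $O(s^{m+1})$ if $\psi_j=0$ for all odd $j$. Here $e^{-im\vartheta}Q=\pm\zeta^m+\cdots$ is a polynomial without constant term. For $1\le j<m$, its coefficient of $\zeta^{m-j}$ is a nonzero multiple of $\psi_j$ plus a polynomial in $\psi_1,\dots,\psi_{j-1}$.

To prove the claim, take $b>0$ and define

$$
B_t=D(\gamma_t/2)\,U\,D(\gamma_t/2)=\begin{pmatrix}ae^{i\gamma_t}&b\\-b&\bar ae^{-i\gamma_t}\end{pmatrix}=J+O(s),\qquad J=i\sigma_y.
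$$

Let $\Pi(\vartheta)=B_n\cdots B_1$ and $e_\pm=(1,\pm i)^T/\sqrt2$, so that $Je_\pm=\pm ie_\pm$ and $\sigma_ze_\pm=e_\mp$. Up to a sign, $W$ is conjugate to $D(s^m\omega)\Pi(\vartheta)$. A further conjugation by $B_t\cdots B_1$ gives

$$
W_t=\Pi(\vartheta_t)+(-1)^{m+t}\,is^m\omega\,\sigma_z+O(s^{m+1}).
$$

Each element $\langle e_-|W_t|e_+\rangle$ has modulus at most $E$. So does the average

$$
\mathcal A=\frac1n\sum_{t=1}^n(-1)^{m+t}\langle e_-|W_t|e_+\rangle .
$$

The coefficient of $s^k$ in $\Pi(\vartheta)$ is a trigonometric polynomial of degree at most $k$, and the average retains only harmonics that are odd multiples of $m$. To order $s^m$ we therefore need only the terms $s^me^{\pm im\vartheta}$.

The term $s^me^{im\vartheta}$ arises when every power of $s$ is accompanied by $e^{i\vartheta}$. With $w=se^{i\vartheta}$, it is the $w^m$ term of the product $\tilde\Pi=\tilde B_n\cdots\tilde B_1$, where

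$$
\tilde B_t=\begin{pmatrix}V(q^tw)&1\\-1&0\end{pmatrix},\qquad V(w)=\zeta w\exp\Big(i\sum_j\psi_jw^j\Big).
$$

Let $[\,\cdot\,]_k$ denote the coefficient of $w^k$. Define $\Phi(w)=1+\sum_{k=1}^{m-1}\Phi_kw^k$ recursively by

$$
d_k\Phi_k=[V\Phi]_k,\qquad d_k=i(q^k-q^{-k})=-2\sin(\pi\ell k/m)\ne0. \tag{19}
$$

Put $f_t=i^t\Phi(q^tw)$ and $\Psi_t=(f_{t+1},-f_t)^T$. Then

$$
\tilde B_t\Psi_{t-1}=\Psi_t+(-i)^t[V\Phi]_m\,w^m\,(1,0)^T+O(w^{m+1}).
$$

We propagate these defects with $J^{n-t}$, sum over $t$ and use $\Psi_n=(-1)^m\Psi_0$. The $e_+$ components cancel, leaving

$$
[(-1)^m\tilde\Pi-1]\Psi_0=\sqrt2\,m\,[V\Phi]_m\,w^m\,e_-+O(w^{m+1}).
$$

Here $\Psi_0=i\sqrt2\,e_++O(w)$. The same construction with $(-i)^t$ and $-d_k$ in place of $i^t$ and $d_k$ gives a second, independent vector, so $(-1)^m\tilde\Pi-1=O(w^m)$. The required term of $(-1)^m\langle e_-|\Pi|e_+\rangle$ is therefore $-is^mQ(\zeta)$, with

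$$
Q=m\,e^{im\vartheta}\,[V\Phi]_m.
$$

Because $\Pi\in SU(2)$ and $\Pi(-a)=\sigma_z\Pi(a)\sigma_z$, this matrix element goes into minus its complex conjugate under $a\to-a$. That fixes the term $s^me^{-im\vartheta}$, and we obtain

$$
\mathcal A=-is^m\big[Q(\zeta)+\overline{Q(-\zeta)}-\omega\big]+O(s^{m+1}).
$$

This proves the inequality (18).

If only even $j$ occur, then $B_{t+m}=-\sigma_zB_t\sigma_z$. With $\Sigma=\sigma_zB_m\cdots B_1$, which has determinant $-1$, we get $(-1)^m\Pi=\Sigma^2=1+(\mathrm{Tr}\,\Sigma)\Sigma$. The trace changes sign under $\vartheta\to\vartheta+\pi\ell/m$, so it is $O(s^m)$. Also $\Sigma=\sigma_zJ^m+O(s)$. To order $s^m$, the matrix $(-1)^mW_t-1$ thus alternates in sign with $t$ and is off-diagonal in the basis $e_\pm$. Hence $E=|\mathcal A|+O(s^{m+1})$, as claimed.

The form of $Q$ follows by iterating Eq. (19). The coefficient of $\zeta^m$ in $[V\Phi]_m$ is $1/(d_1\cdots d_{m-1})=\pm1/m$. The coefficient of $\zeta^{m-j}$ involves only $\psi_1,\dots,\psi_j$, and $\psi_j$ appears in it with the factor

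$$
\frac{i}{d_1\cdots d_{m-1}}\sum_{k=0}^{m-j-1}d_{k+1}\cdots d_{k+j}.
$$

For $\ell=1$ all terms of the sum have the same sign. The sum is $i^j$ times a Laurent polynomial in $q$ with integer coefficients, and the primitive $2m$th roots of unity are algebraic conjugates. It is therefore nonzero for every $\ell$, and the claim is proved.

Now split $Q$ into its even and odd parts. The expression inside the modulus in Eq. (18) is

$$
(2\,\mathrm{Re}\,Q_{\rm even}-\omega)+2i\,\mathrm{Im}\,Q_{\rm odd}.
$$

Its modulus is at least $2|\mathrm{Re}\,p|$, where $p=Q_{\rm even}-\omega/2$ for even $m$ and $p=-iQ_{\rm odd}$ for odd $m$. Conversely, any admissible $\mathrm{Re}\,p$ can be realized by choosing $\vartheta,\psi_2,\psi_4,\dots$ in turn, followed by $\omega$ if $m$ is even, with all other parameters zero. Taking $s=\epsilon$ constructs sequences that attain the right side of Eq. (16).

For the matching lower bound, take optimal sequences as $\epsilon\to0$. With the appropriate sign, the polynomial $2\mp\mathrm{Tr}\,W$ is $O(\epsilon^n)$ on $\epsilon K$. Since $K$ has interior points, its coefficients of degree $j$ are $O(\epsilon^{n-j})$. Consequently,

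$$
E\le\mathrm{const}\cdot(|a|+\epsilon)^m\qquad\text{for all }|a|\le1. \tag{20}
$$

Every limit point of these sequences thus has maximal order and is UR. Along a convergent subsequence, use Eq. (17) with the smallest $s\ge\epsilon$ for which $|\omega|$ and all $|\psi_j|$ are at most 1. Then $s\to0$.

Suppose that $\epsilon/s\to0$ along a further subsequence, on which we may assume that the parameters converge. Equations (18) and (20) force the limit of $Q(\zeta)+\overline{Q(-\zeta)}-\omega$ to be $O(|\zeta|^m)$ at the origin. By the triangular form of $Q$, the limits of $\omega$ and of all $\psi_j$ vanish. This contradicts the choice of $s$. Hence $s=O(\epsilon)$, and Eq. (18) applies with $s=\epsilon$ and bounded parameters. It gives $\max_{\epsilon K}E\ge2C_m\epsilon^m-O(\epsilon^{m+1})$, which completes the proof of Eq. (16).

For a convex region $K=-K$, the constant in Eq. (16) is governed by the logarithmic capacity:

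$$
\lim_{m\to\infty}C_m(K)^{1/m}=\mathrm{cap}\,K. \tag{21}
$$

Indeed, the least maximum modulus on $K$ of a monic polynomial of degree $m$ is at least $(\mathrm{cap}\,K)^m$, and its $m$th root tends to $\mathrm{cap}\,K$ [12]. Symmetrizing the minimizer gives it the parity of $m$, which bounds $C_m$ from above. Conversely, Markov's inequality for convex bodies [13] gives $|p'|=|\nabla\,\mathrm{Re}\,p|\le\mathrm{const}\cdot m^2C_m$ on $K$ for the optimal $p$, while $\max_K|p'|\ge m(\mathrm{cap}\,K)^{m-1}$.

For the square $|x|,|y|\le\epsilon$, the capacity is about $1.18\,\epsilon$ [12], whereas UR is governed by the corner distance $1.41\,\epsilon$. An exponential gain therefore remains even when the two errors have equal ranges.

Finally, we consider a fluctuating environment. Let the coupling be $\sigma_z\otimes\mathcal B(t)$ in the interaction picture of the bath, and let the pulses be instantaneous. With perfect pulses, the toggling-frame Hamiltonian does not depend on the phases. ER then gives the same evolution $W_{\rm id}$ as KDD or UR with equal spacing and length.

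Now let each pulse carry a systematic error generated by a traceless qubit operator of norm $\epsilon_p$. If the static part $\mathcal B(0)$ keeps $a$ within the ellipse, then

$$
\|W_{\rm ER}-W_{\rm id}\|\le\frac{2\sinh mu}{\sinh mv}+n\epsilon_p\int_0^{n\tau}\|\mathcal B(t)-\mathcal B(0)\|\,dt. \tag{22}
$$

To see this, multiply the pulse errors by $s_1$ and the fluctuation $\mathcal B(t)-\mathcal B(0)$ by $s_2$. Duhamel's formula bounds $\|\partial_{s_1}\partial_{s_2}W\|$ by the last term. We integrate over the unit square and use the static result $|\mathrm{Tr}M|=2|G|$ at $s_2=0$. The static part of the bath thus enters only through the error region. The optimality statements above concern static errors and exact phases, and we do not claim that ER minimizes the mixed term in Eq. (22).

In summary, we have determined how well identical, equally spaced pulses can preserve a qubit over a range of systematic errors. For elliptical regions, the ER sequences of Eq. (6) are exactly optimal at every even length. They improve exponentially on UR and need only a new phase table. UR is the only family of maximal order, but its decay rate is optimal only when the symmetrized error region contains its bounding circle. For small errors the optimum is given by Eq. (16) for every shape, and for convex symmetric regions its rate is the capacity of the region. A measured range of flip angles and offsets can therefore be turned directly into a decoupling sequence matched to the apparatus.
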